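\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\val}{val}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}

\title{There is No Freest $K_{d+2}$-Matroid in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $K_{d+2}$-matroid is a matroid on the edges of a complete graph in which every copy of $K_{d+2}$ is a circuit. Clinch, Jackson and Tanigawa conjectured that the generic $C_{d-1}^{d-2}$-cofactor matroid is the unique maximal $K_{d+2}$-matroid for every $d$, and proved this for $d=3$. We disprove their conjecture by showing that no unique maximal $K_{d+2}$-matroid exists when $d$ and the number of vertices are large. We also use the duality between abstract rigidity and symmetric powers to disprove the corresponding conjecture of Jackson and Tanigawa for symmetric tensor matroids.
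\end{abstract}

\section{Introduction}

Graver~\cite{G} introduced abstract $d$-rigidity matroids in 1991, in the hope that the generic rigidity matroid $\cR_d$ could be characterised as the freest member of a combinatorially defined family. This is not possible when $d\geq 4$, and Whiteley~\cite{W} conjectured that the freest member is instead the generic $C_{d-1}^{d-2}$-cofactor matroid from the theory of bivariate splines. Clinch, Jackson and Tanigawa~\cite{CJT1,CJT2} proved the case $d=3$ in a stronger form, in which the only axiom is that each copy of $K_5$ is a circuit. They conjectured that this stronger form holds in all dimensions.

Several conjectures of the same type, for other families of prescribed circuits, were made in~\cite{JTmax,JTtensor}. The one for hyperconnectivity was recently disproved by Bulavka and Tancer~\cite{BT} for $d\geq 3$, and by Tyomkyn~\cite{T} for all $d\geq 2$. Those counterexamples concern matroids in which copies of $K_{d+1,d+1}$ are also required to be circuits. To our knowledge, the conjecture for $K_{d+2}$ alone has remained open for every $d\geq 4$. In this paper we show that it is false.

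\subsection{Abstract Rigidity, Symmetric Powers and Two Conjectures}

A \emph{matroid on $K_n$} is a matroid on the edge set of $K_n$. Given a family $\cX$ of graphs, it is an \emph{$\cX$-matroid} if every copy of a member of $\cX$ is a circuit. We compare matroids in the \emph{weak order}, in which $M_1\preceq M_2$ if every independent set of $M_1$ is independent in $M_2$. Our posets are finite, so a unique maximal element lies above all other elements.

Let $n\geq d+2$. By a theorem of Nguyen~\cite{N}, the \emph{abstract $d$-rigidity matroids} on $K_n$ are the $K_{d+2}$-matroids with the following property.
\begin{description}
\item[Rigidity Rank Property (RRP):] The rank is $dn-\binom{d+1}{2}$.
\end{description}
Both $\cR_d$ and the generic cofactor matroid are examples. The conjecture of Clinch, Jackson and Tanigawa is obtained from Whiteley's conjecture by dropping RRP.

\begin{conj}[\cite{CJT2}, see also~\cite{JTmax,JTtensor}]\label{conj:clique}
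For all $d$ and $n$, the generic $C_{d-1}^{d-2}$-cofactor matroid is the unique maximal $K_{d+2}$-matroid on $K_n$.
\end{conj}

The \emph{symmetric tensor matroid} $\cS_t$ on $K_n$ is represented by the symmetric products $p_up_v$ of generic vectors $p_v\in\mathbb R^t$. Brakensiek et al.~\cite{B} showed that it is dual to $\cR_{n-t-1}$. Jackson and Tanigawa~\cite{JTtensor} extended this duality to abstract rigidity and proposed a counterpart to Conjecture~\ref{conj:clique}. Put
\[
\cX_t=\{K_{a,b}: a,b\geq 1,\ a+b=t+2\}.
\]

\begin{conj}[\cite{JTtensor}]\label{conj:bip}
For all $n\geq t+1$, there is a unique maximal $\cX_t$-matroid on $K_n$.
\end{conj}

We will disprove both conjectures. Our approach has parallels with the recent work of Jackson and Tanigawa~\cite{JT} on Mason's rank conjecture. They dualise symmetric powers, and show that cyclic cliques together with the correct rank force the 0-extension property of rigidity theory when the power is two. For higher powers they obtain counterexamples by keeping the local axioms and giving up the rank, in one case by changing the rank of an incidence transversal matroid by one. Our proofs have two analogous steps. A unique maximal matroid in either conjecture must have the correct rank, so it or its dual is an abstract rigidity matroid. This bounds the rank of a particular graph. We then construct a matroid of smaller total rank which has the prescribed circuits and exceeds the bound by one.

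Section~\ref{sec:prop} contains the basic properties and states our results. The counterexample to Conjecture~\ref{conj:bip} is given in Section~\ref{sec:bip}. Sections~\ref{sec:flats}--\ref{sec:family} develop the three ingredients needed for Conjecture~\ref{conj:clique}, and Section~\ref{sec:proofs} combines them.

\subsection{Notation}

Our matroid terminology follows~\cite{O}. Let $V$ be the vertex set of $K_n$. For $U\subseteq V$, let $K(U)$ be the edge set of the complete graph on $U$, and put $E=K(V)$. We identify graphs with their edge sets, and say that $U$ is a \emph{clique of} $X\subseteq E$ if $K(U)\subseteq X$.

The rank function and closure operator of a matroid $M$ are denoted by $r$ and $\cl$. We will mostly work with the \emph{nullity} $\nu(X)=|X|-r(X)$, which is the corank of $E\sm X$ in the dual matroid. A set function $\mu$ is \emph{supermodular} if $\mu(X)+\mu(Y)\leq\mu(X\cup Y)+\mu(X\cap Y)$ for all $X,Y$. It is \emph{unit increasing} if $\mu(X)\leq \mu(X+e)\leq\mu(X)+1$ for all $X,e$. By the rank axioms, an integer-valued function is the nullity function of a matroid if and only if it is supermodular, unit increasing and zero on $\emptyset$.

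For a nondecreasing supermodular function $\Phi$ on the subsets of a set $Z$, put
\[
\Phi^Z(Y)=\max\{\Phi(X)-|X\sm Y| : Y\subseteq X\subseteq Z\}\qquad (Y\subseteq Z).
\]
This is the nullity form of a standard construction of Edmonds~\cite{E}. The function $\Phi^Z$ is unit increasing. It is also supermodular, as can be seen by taking the union and intersection of two maximising sets.

\section{Basic Properties and Duality}\label{sec:prop}

\subsection{Gluing and 0-extension}

The following facts are known~\cite{GSS,N}. We include the short proof, which uses the loopless form of the canonical subsets in~\cite{JT}.

\begin{lemma}\label{lem:basic}
Let $M$ be a $K_{d+2}$-matroid on $K_n$, where $d\geq 1$ and $n\geq d+2$.
\begin{itemize}
\item[(a)] If $|U\cap U'|\geq d$, then $K(U)\cup K(U')$ spans $K(U\cup U')$.
\item[(b)] If $|U|\geq d$, then $r(K(U))\leq d|U|-\binom{d+1}{2}$.
\end{itemize}
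Suppose, in addition, that $M$ satisfies RRP.
\begin{itemize}
\item[(c)] If $X\subseteq K(V-v)$ and $S$ is a set of at most $d$ edges incident with $v$, then $r(X\cup S)=r(X)+|S|$.
\item[(d)] Each $K(U)$ is a flat, and $\nu(K(U))=\binom{|U|-d}{2}$ when $|U|\geq d$. Every circuit has at least $\binom{d+2}{2}$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), each missing edge completes a copy of $K_{d+2}$. For the same reason, $K(U)$ is spanned by the $d|U|-\binom{d+1}{2}$ edges of $K(U)$ which meet a fixed $d$-subset of $U$. This gives (b).

By (a), $K(V-v)$ together with any $d$ edges at $v$ spans $M$. Hence (b) and RRP imply that these $d$ edges are independent in $M/K(V-v)$, and (c) follows by submodularity. Part (c) shows that $K(U)$ is closed, that the spanning set used for (b) is independent, and that every circuit has minimum degree at least $d+1$. This gives (d).
\end{proof}

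\subsection{Duality}

We will use the following results in Section~\ref{sec:bip}.

\begin{theorem}\label{thm:dual}
Let $t\geq 1$ and $n\geq t+2$.
\begin{itemize}
\item[(a)] {\rm\cite{B}} The dual of $\cS_t$ on $K_n$ is $\cR_{n-t-1}$.
\item[(b)] {\rm\cite{JTtensor,N}} A $K_{1,t+1}$-matroid on $K_n$ of rank $\binom{t+1}{2}$ is the dual of an abstract $(n-t-1)$-rigidity matroid.
\item[(c)] {\rm\cite{JTtensor}} $\cS_t$ is an $\cX_t$-matroid on $K_n$ of rank $\binom{t+1}{2}$.
\end{itemize}
\end{theorem}

Duality preserves the weak order between matroids of equal rank, but need not do so when the ranks differ. Conjectures~\ref{conj:clique} and~\ref{conj:bip} therefore need separate arguments.

\subsection{Statements of main results}

Our main result shows that Conjecture~\ref{conj:clique} is false, and cannot be repaired by replacing the cofactor matroid with another matroid.

\begin{theorem}\label{thm:main}
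Let $d\geq 10^{11}$ and $n\geq 7d$. Then there is no unique maximal $K_{d+2}$-matroid on $K_n$.
\end{theorem}

We have not tried to optimise the constants.

A sequence $(C_1,\dots,C_j)$ of copies of $K_{d+2}$, possibly empty, is \emph{proper} if no $C_i$ is contained in the union of its predecessors. Let $\val_d(X)$ be the minimum of $|X\cup C_1\cup\dots\cup C_j|-j$ over all proper sequences. This is an upper bound on the rank of $X$ in every $K_{d+2}$-matroid, and $\val_3$ is the rank function of the generic $C_2^1$-cofactor matroid~\cite{CJT2}. Theorem~\ref{thm:main} shows that this characterisation does not extend to all dimensions.

\begin{corollary}\label{cor:val}
Let $d\geq 10^{11}$ and $n\geq 7d$. Then $\val_d$ is not submodular. In particular, it is not the rank function of the generic $C_{d-1}^{d-2}$-cofactor matroid on $K_n$.
\end{corollary}

Our last result disproves Conjecture~\ref{conj:bip}.

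\begin{theorem}\label{thm:bip}
Let $t\geq 9$ and $n\geq t+3$. Then there is no unique maximal $\cX_t$-matroid on $K_n$.
\end{theorem}

\section{Counterexample for Symmetric Tensor Matroids}\label{sec:bip}

The graph in this counterexample is the complement of a four-bar linkage in the plane. We will make it independent by relaxing a circuit-hyperplane, an operation which Tyomkyn~\cite{T} also uses.

\begin{lemma}\label{lem:bip}
Let $t\geq 9$ and $n\geq t+3$. There is a set $H\subseteq E$ which is independent in some $\cX_t$-matroid on $K_n$, and is dependent in every $\cX_t$-matroid $N$ with $\cS_t\preceq N$.
\end{lemma}

\begin{proof}
Choose $U\subseteq V$ with $|U|=m=t+3$, and partition $U$ as evenly as possible into $U_1,\dots,U_4$. Choose $u_i\in U_i$ and put $B_i=U_i+u_{i+1}$, reading subscripts modulo four. Then $|B_i|\geq 4$. Let $G=\bigcup_i K(B_i)$ and $H=K(U)\sm G$. By Lemma~\ref{lem:basic}(b), the rank of $G$ in any abstract $2$-rigidity matroid on $K(U)$ is at most
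\begin{equation}\label{eq:ring}
\textstyle\sum_i(2|B_i|-3)=2m-4.
\end{equation}

Let $N$ be an $\cX_t$-matroid with $\cS_t\preceq N$. A copy of $K_{t+1}$ spans $N$, since the circuits $K_{1,t+1}$ give first all edges which meet it and then all other edges. Hence $N|_{K(U)}$ has rank $\binom{t+1}{2}$, and its dual is an abstract $2$-rigidity matroid by Theorem~\ref{thm:dual}. By (\ref{eq:ring}), $G$ does not span this dual, so $H$ is dependent in $N$.

We next show that $G$ is a hyperplane of $\cR_2$ on $K(U)$. Let $G_0\subseteq G$ consist of the cycle $u_1u_2u_3u_4$ and, for each $i$, the edges from $U_i-u_i$ to $u_i$ and $u_{i+1}$. Then $|G_0|=2m-4$. Suppose $S\subseteq U$ has $|S|\geq 2$, and let $Q=S\cap\{u_1,\dots,u_4\}$. If $|Q|\geq 3$, then $S$ induces at most $2|S|-4$ edges of $G_0$. If $|Q|=2$, it induces at most $2|S|-3$ edges, with equality only when $S$ is contained in some $B_i$. If $|Q|\leq 1$, it induces a forest. Thus $G_0+e$ has at most $2|S|-3$ edges in each such $S$, for every $e\in H$. By Laman's theorem~\cite{La}, $G_0+e$ is a base of $\cR_2$. Together with (\ref{eq:ring}), this shows that $G$ is a hyperplane.

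Since $G$ is also a union of copies of $K_4$, Theorem~\ref{thm:dual}(a) implies that $H$ is a closed circuit of $\cS_t|_{K(U)}$. It is closed in $\cS_t$ as well. Indeed, suppose that $p_up_w$ lies in the span of $H$, with $w\notin U$. By genericity this remains true when the vectors of vertices outside $U$ are replaced by arbitrary vectors. As every vertex of $U$ is incident with $G$, some edge of $G$ would then lie in the closure of $H$.

Truncate $\cS_t$ to rank $|H|$, so that $H$ becomes a circuit-hyperplane, and relax $H$. For $a+b=t+2$ we have
\[
|H|\geq \frac34\binom m2-m>\frac{(m-1)^2}{4}\geq ab.
\]
Hence all copies of $K_{a,b}$ remain circuits, and we obtain an $\cX_t$-matroid in which $H$ is independent.
\end{proof}

\section{\boldmath The Flats of a Unique Maximal $K_{d+2}$-Matroid}\label{sec:flats}

Throughout Sections~\ref{sec:flats}--\ref{sec:family} we assume that $n\geq d+2$ and that \emph{$M$ is the unique maximal $K_{d+2}$-matroid on $K_n$}. Since $\cR_d\preceq M$, Lemma~\ref{lem:basic}(b) implies that $M$ satisfies RRP, so all parts of that lemma apply. Uniqueness also implies that $M$ is invariant under every permutation of $V$.

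A \emph{body} of a flat $Z$ is a maximal clique of $Z$ with at least $d+2$ vertices. Let $\cB(Z)$ be the set of bodies of $Z$. By Lemma~\ref{lem:basic}(a),
\begin{equation}\label{eq:thin}
\text{two distinct bodies of a flat have at most $d-1$ common vertices.}
\end{equation}
In particular, each clique of $Z$ with at least $d+2$ vertices lies in exactly one body. For $\cA\subseteq\cB(Z)$, put
\[
\Phi_\cA(X)=\sum_{B\in\cA}\nu(X\cap K(B)).
\]
This function is nondecreasing and supermodular. We will show that the bodies account for all dependencies in $Z$, and do so independently of each other.

\begin{theorem}\label{thm:flats}
For every flat $Z$ of $M$ and every $Y\subseteq Z$, we have $\nu(Y)=\Phi_{\cB(Z)}^Z(Y)$. In particular,
\begin{equation}\label{eq:count}
\nu(Z)=\sum_{B\in\cB(Z)}\binom{|B|-d}{2}.
\end{equation}
\end{theorem}

When $d=3$, equation (\ref{eq:count}) is a result of~\cite{CJT2}. The weaker statement that every cyclic flat of $M$ is a union of copies of $K_{d+2}$ follows from the results on free elevations in~\cite{CJT2,JTmax}. Like those results, the last step of our proof is based on Crapo's matroid erections~\cite{C}.

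We first compare the bodies of two nested flats.

\begin{lemma}\label{lem:refine}
Let $Z'\subseteq Z$ be flats and $\cA\subseteq\cB(Z)$. Let $\cA'$ be the set of bodies of $Z'$ which are contained in a member of $\cA$. Suppose that Theorem~\ref{thm:flats} holds for the flat $Z'\cap K(B)$ for each $B\in\cA$. Then
\[
\Phi_{\cA'}(X)\leq\Phi_\cA(X)\leq\Phi_{\cA'}^{Z'}(X)\quad\text{for all }X\subseteq Z'.
\]
\end{lemma}

\begin{proof}
By (\ref{eq:thin}), the sets $\cA_B=\cB(Z'\cap K(B))$, for $B\in\cA$, are disjoint and have union $\cA'$. The hypothesis gives $\Phi_{\cA_B}(X)\leq\nu(X\cap K(B))$, and summing over $B$ gives the first inequality. It also gives sets $X_B\subseteq Z'\cap K(B)$ with
\[
\nu(X\cap K(B))=\Phi_{\cA_B}(X_B)-|X_B\sm X|.
\]
Put $X'=X\cup\bigcup_B X_B$. Summing over $B$ gives $\Phi_\cA(X)\leq\Phi_{\cA'}(X')-|X'\sm X|$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
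We use induction on $|Z|$. If $Z=K(U)$ for some $U$, then either $U$ is the only body of $Z$, or $Z$ is independent and has no bodies. The theorem is clear in both cases. We may therefore choose distinct vertices $u,v$ which are incident with $Z$ and satisfy $uv\notin Z$. Write $\Phi=\Phi_{\cB(Z)}$.

For each flat $Z'\subsetneq Z$, induction and Lemma~\ref{lem:refine} give $\Phi_{\cB(Z')}\leq\Phi\leq\nu$ on the subsets of $Z'$. Since $\nu$ is unit increasing, the induction hypothesis for $Z'$ now yields
\begin{equation}\label{eq:proper}
\nu(Y)=\Phi^{Z'}(Y)\quad\text{for all flats }Z'\subsetneq Z\text{ and all }Y\subseteq Z'.
\end{equation}

\begin{claim}\label{claim:lower}
$\Phi(X)\leq\nu(X)$ for all $X\subseteq Z$.
\end{claim}

\begin{proof}
Let $X_u$ and $X_v$ be the sets of edges of $X$ at $u$ and $v$, and put $X_0=X\sm(X_u\cup X_v)$. By (\ref{eq:proper}), there is a set $X_1$ with $X_0\subseteq X_1\subseteq Z\cap K(V-u-v)$ and $\nu(X_0)=\Phi(X_1)-|X_1\sm X_0|$. Applying (\ref{eq:proper}) to $Z\cap K(V-v)$, and then the supermodularity of $\Phi$, we obtain
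\[
\nu(X_0\cup X_u)-\nu(X_0)\geq\Phi(X_1\cup X_u)-\Phi(X_1)\geq\Phi(X_0\cup X_u)-\Phi(X_0).
\]
The same inequality holds for $v$. Since $\nu$ is supermodular and $\nu(X_0)\geq\Phi(X_0)$,
\begin{align*}
\nu(X)&\geq\nu(X_0)+\big(\nu(X_0\cup X_u)-\nu(X_0)\big)+\big(\nu(X_0\cup X_v)-\nu(X_0)\big)\\
&\geq\Phi(X_0\cup X_u)+\Phi(X_0\cup X_v)-\Phi(X_0).
\end{align*}
The last expression equals $\Phi(X)$, because no body contains both $u$ and $v$.
\end{proof}

Claim~\ref{claim:lower} gives $0\leq \Phi^Z\leq\nu$, so $\Phi^Z$ is the nullity function of a matroid $M_Z$ on $Z$. By (\ref{eq:proper}), $\Phi^Z(Y)=\nu(Y)$ whenever $Y$ does not span $Z$ in $M$. Put $\rho=r(Z)$. It follows that $M_Z$ and $M|_Z$ have the same independent sets of size at most $\rho$.

Suppose, for a contradiction, that $\Phi^Z(Y)<\nu(Y)$ for some $Y\subseteq Z$. Then $Y$ spans $Z$ in $M$, and $M_Z$ has independent sets of size $\rho+1$. Call these sets \emph{new}. Each new set is $M$-dependent and spans $Z$ in $M$. Let $\mathcal I$ consist of the new sets and the $M$-independent sets of size at most $\rho+1$.

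The family $\mathcal I$ is closed under taking subsets. To check the augmentation axiom, choose $I,J\in\mathcal I$ with $|I|<|J|$. If $J$ is not new, we augment $I$ in $M$. If $J$ is new and $I\subseteq Z$, we augment $I$ in $M_Z$. If $J$ is new and $I\not\subseteq Z$, then $r(I\cup J)>\rho\geq|I|$, and we can again augment $I$ in $M$. Thus $\mathcal I$ defines a matroid $M'$ on $K_n$.

Let $C$ be a copy of $K_{d+2}$. Since $Z$ is $M$-dependent, Lemma~\ref{lem:basic}(d) gives $\rho\geq|C|-1$, so all proper subsets of $C$ belong to $\mathcal I$. The set $C$ is not new, since $C\subseteq Z$ implies $\Phi(C)\geq 1$. Hence $M'$ is a $K_{d+2}$-matroid. The new sets show that $M'\not\preceq M$, a contradiction.
\end{proof}

\section{Changing the Dependencies of a Family of Cliques}\label{sec:change}

Let $\cT$ be a family of $f\geq 4$ subsets of $V$, each of size $d+2$, and put $G=\bigcup_{T\in\cT}K(T)$. For $\cU\subseteq\cT$, let $\partial\cU$ be the set of edges which lie both in a member of $\cU$ and in a member of $\cT\sm\cU$. We consider three properties of $\cT$.
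\begin{description}
\item[Double Cover Property:] Every edge of $G$ lies in at least two members of $\cT$.
\item[Boundary Property:] For every $\cU\subseteq\cT$ with $2\leq|\cU|\leq f-2$, more than $d+2$ vertices have degree at least $f$ in $\partial\cU$.
\item[Flexibility Property:] For all $T\in\cT$ and $W\subseteq V\sm T$,
\[
r(G\cup K(T\cup W))\geq r(G)+3f^2|W|.
\]
\end{description}

\begin{theorem}\label{thm:change}
If $d\geq 3f^2$, then $\cT$ does not have all three properties.
\end{theorem}

The plan is as follows. By Theorem~\ref{thm:flats}, the members of such a family would contribute $f$ to the nullity of $G$. We remove this contribution and replace it by one which still makes each $K(T)$ a circuit, but adds up to only $f-1$. The removal is possible as long as $T$ does not lie in a larger body. When it does, we restore supermodularity by lowering the rank of that body.

\subsection{Removing the contribution of a clique}

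For $X\subseteq E$ and $T\in\cT$, put
\[
W_T(X)=\{v\in V\sm T:K(T+v)\subseteq\cl(X)\}.
\]
If $W_T(X)\neq\emptyset$, then $T\cup W_T(X)$ is the body of $\cl(X)$ which contains $T$. Let $\cE(X)=\{T\in\cT:W_T(X)=\emptyset\}$. A member $T$ of $\cE(X)$ is a body of $\cl(X)$ whenever $K(T)\subseteq\cl(X)$. For $Y\subseteq E$ and $\cE\subseteq\cE(Y)$, define
\begin{equation}\label{eq:g}
g(Y,\cE)=\Phi^Z_{\cB(Z)\sm\cE}(Y),\quad\text{where }Z=\cl(Y).
\end{equation}

\begin{lemma}\label{lem:g}
Let $Z$ be a flat, $Y,Y'\subseteq Z$ and $\cE,\cF\subseteq\cE(Z)$.
\begin{itemize}
\item[(a)] $g(Y,\cE)=\Phi^Z_{\cB(Z)\sm\cE}(Y)$. In particular, $g(\cdot,\cE)$ is unit increasing on the subsets of $Z$.
\item[(b)] $g(Y,\cE)+g(Y',\cF)\leq g(Y\cup Y',\cE\cap\cF)+g(Y\cap Y',\cE\cup\cF)$.
\item[(c)] If $\cE\subseteq\cF$, then $\nu(Y)\leq g(Y,\cE)+|\cE|\leq g(Y,\cF)+|\cF|$.
\item[(d)] $0\leq g(Y,\cE)\leq\nu(Y)-|\{T\in\cE:K(T)\subseteq Y\}|$.
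\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $Z'=\cl(Y)$, $\cA=\cB(Z)\sm\cE$ and $\Phi=\Phi_{\cB(Z)}$. Theorem~\ref{thm:flats} and Lemma~\ref{lem:refine} give $\Phi(Z')=\nu(Z')$. Hence, for all $X\subseteq Z$,
\begin{align*}
\Phi_\cA(X)-\Phi_\cA(X\cap Z')&\leq\Phi(X)-\Phi(X\cap Z')\leq\Phi(X\cup Z')-\Phi(Z')\\
&\leq\nu(X\cup Z')-\nu(Z')\leq|X\sm Z'|.
\end{align*}
The maximum defining $\Phi_\cA^Z(Y)$ is therefore attained by a subset of $Z'$.

Suppose a body $B'$ of $Z'$ is contained in the body $B$ of $Z$. If either of them belongs to $\cE$, then $B=B'$. So the family $\cA'$ in Lemma~\ref{lem:refine} is $\cB(Z')\sm\cE$. Since $\Phi_{\cA'}^{Z'}$ is unit increasing, that lemma gives $\Phi_\cA^{Z'}(Y)=\Phi_{\cA'}^{Z'}(Y)=g(Y,\cE)$.

(b) The contribution of a body $T\in\cE(Z)$ to $\Phi_{\cB(Z)\sm\cE}(X)$ is one if $K(T)\subseteq X$ and $T\notin\cE$, and is zero otherwise. This is a supermodular function of the pair $(X,\cT\sm\cE)$. Every other body contributes a supermodular function of $X$ alone. We obtain (b) by using (a) and taking the union and intersection of two maximising sets.

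Parts (c) and (d) follow from the same description of the contributions, together with the identity $g(Y,\emptyset)=\nu(Y)$ given by Theorem~\ref{thm:flats}.
\end{proof}

\subsection{A new supermodular function}

For $X\subseteq E$, let $\Gamma_X$ be the multigraph with vertex set $\cT$ which has one edge between $T$ and $T'$ for each element of $K(T\cap T')\sm X$. Let $\kappa(X)$ be one less than the number of components of $\Gamma_X$. Then $0\leq\kappa\leq f-1$. The function $\kappa$ is nondecreasing, and it is supermodular because graphic rank is submodular. (Counting components in this way underlies the hypergraphic matroids of Lorea~\cite{Lo}.) Note that $\partial\cU\subseteq X$ whenever $\cU$ is a union of components of $\Gamma_X$.

Put $w(X)=\sum_{T\in\cT}|W_T(X)|$ and
\[
q(X)=g(X,\cE(X))+|\cE(X)|,\qquad h(X)=q(X)-f+2f\,w(X)+\kappa(X).
\]
Lemma~\ref{lem:g}(c,d) gives
\begin{equation}\label{eq:q}
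\nu(X)\leq q(X)\leq\nu(X)+f.
\end{equation}

Let $\widehat X$ be obtained from $X$ by adding $K(T\cup W_T(X))$ for every $T\in\cT\sm\cE(X)$, and call $X$ \emph{saturated} if $\widehat X=X$. Since $\cl(\widehat X)=\cl(X)$, the set $\widehat X$ is saturated.

\begin{lemma}\label{lem:h}
Let $X$ and $Y$ be saturated, and put $I=X\cap Y$ and $J=\widehat{X\cup Y}$. Then $I$ is saturated, and
\[
h(X)+h(Y)\leq h(I)+h(J)-|J\sm(X\cup Y)|.
\]
\end{lemma}

\begin{proof}
Let $W=W_T(X)\cap W_T(Y)$. If $W\neq\emptyset$, then $K(T\cup W)\subseteq I$. Hence $W_T(I)=W$ for every $T$, and $I$ is saturated. We also have $W_T(J)\supseteq W_T(X)\cup W_T(Y)$ and $\kappa(X)+\kappa(Y)\leq\kappa(I)+\kappa(J)$. Put $k=|J\sm(X\cup Y)|$.

\medskip\noindent
\emph{Case 1: $W_T(J)\neq W_T(X)\cup W_T(Y)$ for some $T$.} Then $w(X)+w(Y)\leq w(I)+w(J)-1$. Since $\nu(J)=\nu(X\cup Y)+k$, (\ref{eq:q}) gives
\[
q(X)+q(Y)\leq\nu(I)+\nu(X\cup Y)+2f\leq q(I)+q(J)-k+2f,
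\]
and the required inequality follows.

\medskip\noindent
\emph{Case 2: $W_T(J)=W_T(X)\cup W_T(Y)$ for all $T$.} Then $w(X)+w(Y)=w(I)+w(J)$. Put $\cE_1=\cE(X)$, $\cE_2=\cE(Y)$ and $\cE=\cE_1\cap\cE_2$. We have $\cE(J)=\cE$ and $\cE(I)\supseteq\cE_1\cup\cE_2$. Apply Lemma~\ref{lem:g}(b) in the flats $\cl(J)$, $\cl(X)$, $\cl(Y)$ and $\cl(I)$, respectively, to obtain
\begin{align*}
g(X,\cE)+g(Y,\cE)&\leq g(X\cup Y,\cE)+g(I,\cE),\\
g(X,\cE_1)+g(I,\cE)&\leq g(X,\cE)+g(I,\cE_1),\\
g(Y,\cE_2)+g(I,\cE)&\leq g(Y,\cE)+g(I,\cE_2),\\
g(I,\cE_1)+g(I,\cE_2)&\leq g(I,\cE)+g(I,\cE_1\cup\cE_2).
\end{align*}
Their sum is $g(X,\cE_1)+g(Y,\cE_2)\leq g(X\cup Y,\cE)+g(I,\cE_1\cup\cE_2)$. Adding $|\cE_1|+|\cE_2|$ to both sides and using Lemma~\ref{lem:g}(c), we deduce that
\[
q(X)+q(Y)\leq g(X\cup Y,\cE)+|\cE|+q(I).
\]

It remains to show that $g(J,\cE)\geq g(X\cup Y,\cE)+k$. Put $\cA=\cB(\cl(J))\sm\cE$. Each $e\in J\sm(X\cup Y)$ lies in a body $B=T\cup W_T(X)\cup W_T(Y)\in\cA$. Both $W_T(X)$ and $W_T(Y)$ are nonempty, since otherwise $e$ would belong to $X$ or $Y$. By saturation and Lemma~\ref{lem:basic}(a), $(X\cup Y)\cap K(B)$ spans $e$. Let $L\supseteq X\cup Y$ attain the maximum defining $g(X\cup Y,\cE)$. Adding the edges of $J\sm L$ to $L$ one at a time increases $\Phi_\cA$ by at least one at each step. Hence
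\[
g(J,\cE)\geq\Phi_\cA(L\cup J)-|L\sm J|\geq\Phi_\cA(L)+|J|-|L|=g(X\cup Y,\cE)+k.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:change}}

Suppose that $\cT$ has all three properties. For $Y\subseteq E$, put
\[
\nu'(Y)=\max\{h(X)-|X\sm Y|:X\text{ is saturated}\}.
\]
This function is unit increasing. It is supermodular by Lemma~\ref{lem:h} and the inequality
\[
|X_1\sm Y_1|+|X_2\sm Y_2|\geq|(X_1\cap X_2)\sm(Y_1\cap Y_2)|+|(X_1\cup X_2)\sm(Y_1\cup Y_2)|.
\]
We will use two further estimates. Put $\delta(X,Y)=r(X\cup Y)-r(Y)$. Since $\nu(X)\leq\nu(X\cup Y)$,
\begin{equation}\label{eq:delta}
\nu(X)-|X\sm Y|\leq\nu(Y)-\delta(X,Y).
\end{equation}
Next let $m(X)=\max_{T\in\cT}|W_T(X)|$. The definition of $h$ and (\ref{eq:q}) give
\begin{equation}\label{eq:hbound}
\begin{aligned}
h(X)&=g(X,\cT)+\kappa(X)&&\text{if }m(X)=0,\\
h(X)&<\nu(X)+3f^2m(X)&&\text{if }m(X)\geq 1.
\end{aligned}
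\end{equation}

\begin{claim}\label{claim:matroid}
$\nu'$ is the nullity function of a $K_{d+2}$-matroid on $K_n$.
\end{claim}

\begin{proof}
We have $\nu'(\emptyset)\geq h(\emptyset)\geq 0$. It will therefore suffice to prove that $\nu'(K(U))\geq 1$ and $\nu'(K(U)-e)\leq 0$ whenever $|U|=d+2$ and $e\in K(U)$.

The flat $K(U)$ has $m(K(U))=0$, so it is saturated. If $U\notin\cT$, then $g(K(U),\cT)=1$. If $U\in\cT$, then $U$ is an isolated vertex of $\Gamma_{K(U)}$ and $\kappa(K(U))\geq 1$. In both cases $\nu'(K(U))\geq h(K(U))\geq 1$.

Now let $Y=K(U)-e$ and let $X$ be saturated. Since $\nu(Y)=0$, (\ref{eq:delta}) shows that we need only verify
\begin{equation}\label{eq:need}
h(X)\leq\nu(X)+\delta(X,Y).
\end{equation}
Suppose $m=m(X)\geq 1$. Then $X$ has a clique with $d+2+m$ vertices. Choose $m$ of these vertices outside $U$, and $d$ edges from each of them to the other $d+2$ vertices of the clique. Lemma~\ref{lem:basic}(c) gives $\delta(X,Y)\geq dm\geq 3f^2m$, and (\ref{eq:need}) follows from (\ref{eq:hbound}).

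Hence we may assume that $m(X)=0$. By Lemma~\ref{lem:g}(d), $h(X)\leq\nu(X)+\kappa(X)$, so we may also assume that $\kappa(X)\geq 1$. Suppose some union $\cU$ of components of $\Gamma_X$ has $2\leq|\cU|\leq f-2$. By the Boundary Property, a vertex outside $U$ has degree at least $f$ in $X$. Lemma~\ref{lem:basic}(c) gives $\delta(X,Y)\geq f>\kappa(X)$, as required.

If there is no such union then, since $f\geq 4$, $\Gamma_X$ has exactly two components and one of them is a single vertex $T$. The Double Cover Property gives $K(T)\subseteq X$. Thus $\kappa(X)=1$, and $g(X,\cT)\leq\nu(X)-1$ by Lemma~\ref{lem:g}(d). So (\ref{eq:need}) holds in this case too.
\end{proof}

\begin{claim}\label{claim:gain}
$\nu'(G)<\nu(G)$.
\end{claim}

\begin{proof}
Let $X$ be saturated. If $m(X)\geq 1$, then the Flexibility Property gives $\delta(X,G)\geq 3f^2m(X)$. Hence $h(X)-|X\sm G|<\nu(G)$ by (\ref{eq:delta}) and (\ref{eq:hbound}).

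Suppose $m(X)=0$. Then $\cE(X)=\cT$, and the Flexibility Property implies that $\cE(G)=\cT$. Applying Lemma~\ref{lem:g}(a) in $\cl(X)$ and in $\cl(G)$, and then Lemma~\ref{lem:g}(d), we obtain
\[
g(X,\cT)-|X\sm G|\leq g(X\cap G,\cT)\leq g(G,\cT)\leq\nu(G)-f.
\]
Since $\kappa(X)\leq f-1$, we again have $h(X)-|X\sm G|<\nu(G)$.
\end{proof}

The two claims give a $K_{d+2}$-matroid in which $G$ has larger rank than in $M$. This contradicts the choice of $M$. \qed

\section{A Family of Sixty Cliques}\label{sec:family}

We now assume that $d\geq 10^{11}$ and $n\geq 7d$, and construct a family with the three properties of Section~\ref{sec:change}.

\subsection{The construction}

We first label the faces of the dodecahedron as $F_1,\dots,F_{12}$, with subscripts read modulo twelve, in such a way that
\begin{equation}\label{eq:faces}
\text{$F_{i-1}$ and $F_{i+1}$ have no common vertex, for all $i$.}
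\end{equation}
To do this, take opposite faces $Q$ and $Q'$, and let $Q_1,\dots,Q_5$ and $Q'_1,\dots,Q'_5$ be their respective neighbours in cyclic order. Put
\begin{align*}
(F_1,F_3,\dots,F_{11})&=(Q',Q_1,Q_3,Q_5,Q_2,Q_4),\\
(F_2,F_4,\dots,F_{12})&=(Q,Q'_1,Q'_3,Q'_5,Q'_2,Q'_4).
\end{align*}

Let $s=10^6$ and $\ell=\lfloor(d+2)/2\rfloor-s$. Then $\ell\geq 40000s$ and $d+1\leq 2\ell+2s\leq d+2$. Choose the following disjoint subsets of $V$, which we call \emph{classes}.
\begin{itemize}
\item Twelve \emph{large} classes $A_1,\dots,A_{12}$. We take $|A_i|=\ell$ for odd $i$, and $|A_i|=d+2-2s-\ell\in\{\ell,\ell+1\}$ for even $i$.
\item Twenty \emph{small} classes $D_p$ of size $s$, one for each vertex $p$ of the dodecahedron.
\end{itemize}
Their union $V_0$ has $6d+12+8s\leq 7d$ vertices. Put
\[
\cT_i=\{A_i\cup A_{i+1}\cup D_p\cup D_{p'}: pp'\text{ is an edge of }F_i\},\qquad \cT=\bigcup_{i=1}^{12}\cT_i.
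\]
Thus $\cT$ consists of $f=60$ sets of size $d+2$. As before, let $G=\bigcup_{T\in\cT}K(T)$.

\begin{lemma}\label{lem:cover}
$\cT$ has the Double Cover and Boundary Properties.
\end{lemma}

\begin{proof}
An edge inside $A_i\cup A_{i+1}$ lies in all five members of $\cT_i$. An edge from $A_i\cup A_{i+1}$ to $D_p$, where $p\in F_i$, lies in two members of $\cT_i$. An edge inside $D_p\cup D_{p'}$, where $pp'$ is an edge of the dodecahedron, lies in a member of $\cT_i$ for each of the two faces $F_i$ containing $pp'$. This proves the Double Cover Property.

Let $\cU\subseteq\cT$ with $2\leq|\cU|\leq 58$. Call a class \emph{split} if it lies in a member of $\cU$ and in a member of $\cT\sm\cU$. Each vertex of a split class has degree at least $s-1\geq f$ in $\partial\cU$. Since $3\ell\geq 2\ell+3s>d+2$, it will suffice to find three split large classes, or two split large classes and three split small classes.

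Suppose first that each $\cT_i$ is contained in $\cU$ or in $\cT\sm\cU$. This divides the faces into two nonempty sets. As $A_i$ lies in all members of $\cT_{i-1}\cup\cT_i$, at least two large classes are split. The edges of the dodecahedron which separate the two sets of faces contain a cycle, and $D_p$ is split for each of the five or more vertices $p$ on this cycle.

Suppose next that some $\cT_i$ meets both $\cU$ and $\cT\sm\cU$. Then $A_i$ and $A_{i+1}$ are split, and we may assume that no other large class is split. All the $\cT_j$ with $j\neq i$ then lie on the same side, so by symmetry we may assume that $\cU\subseteq\cT_i$. The members of $\cU$ contain at least three small classes between them. Each of these also lies in a member of some $\cT_j$ with $j\neq i$, and hence is split.
\end{proof}

\subsection{Verifying flexibility}

We will combine (\ref{eq:count}) with the following observation. For $j\geq 3$,
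\begin{equation}\label{eq:chords}
\begin{gathered}
\text{any $j$ vertices of a cycle of length at least five}\\
\text{include at least $\tfrac12\big((j-2)^2+1\big)$ nonadjacent pairs.}
\end{gathered}
\end{equation}
Indeed, there are $j(j-3)/2$ such pairs if we take the whole cycle, and at least $\binom{j-1}{2}$ otherwise.

Fix $T\in\cT$. For $W\subseteq V\sm T$, put $\gamma(W)=r(G\cup K(T\cup W))-r(G)$. Let $\lambda=29\cdot 3f^2=313200$.

\begin{lemma}\label{lem:class}
If $P$ is a class which is not contained in $T$, then $\gamma(P)\geq\lambda|P|$.
\end{lemma}

\begin{proof}
Let $Z=\cl(G\cup K(T\cup P))$. Then $Z\subseteq K(V_0)$ by Lemma~\ref{lem:basic}(d), and
\begin{equation}\label{eq:gamma}
\gamma(P)\geq r(Z)-|G|=|Z\sm G|-\nu(Z).
\end{equation}
Both $G$ and $Z$ are invariant under all permutations within a class. Hence each of them contains all or none of the edges between any two classes, and every body of $Z$ is a union of classes.

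\medskip\noindent
\emph{Case 1: Some clique of $Z$ contains three large classes.} Let $S$ be the set of edges of $K(V_0)\sm G$ which meet a small class, and put $Z^+=\cl(Z\cup S)$. Since $r(Z^+)\leq r(Z)+|S|$, we have
\[
\gamma(P)\geq|Z^+\sm(G\cup S)|-\nu(Z^+).
\]
By the same symmetry, each body $B$ of $Z^+$ consists of all twenty small classes and some number $j$ of large classes. We have $j\geq 2$ because $\ell+1+20s<d+2$, and at least one body has $j\geq 3$. By (\ref{eq:thin}), two bodies have at most one large class in common. In particular, there are at most $66$ bodies.

Since $|B|-d\leq(j-2)\ell+19s$, the contribution of $B$ to $\nu(Z^+)$ in (\ref{eq:count}) is at most $\frac12(j-2)^2\ell^2+200\ell s$. On the other hand, each pair of nonconsecutive large classes in $B$ gives at least $\ell^2$ edges of $Z^+\sm(G\cup S)$ which lie in no other body. Hence (\ref{eq:chords}) yields
\[
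\gamma(P)\geq\tfrac12\ell^2-66\cdot 200\,\ell s\geq 6800\,\ell s\geq\lambda|P|.
\]

\medskip
We may now assume that Case 1 does not occur. Then $P$ is small, and each body $B$ of $Z$ consists of exactly two large classes and some number $j\geq 2$ of small classes. By (\ref{eq:thin}),
\begin{equation}\label{eq:small}
\text{two bodies with the same large classes share at most one small class.}
\end{equation}

\medskip\noindent
\emph{Case 2: Some edge of $Z\sm G$ meets a large class.} Then $|Z\sm G|\geq\ell s$. Since $|B|-d\leq(j-1)s$, a body with $j$ small classes contributes at most $\binom j2s^2$ to $\nu(Z)$. By (\ref{eq:gamma}) and (\ref{eq:small}),
\[
\gamma(P)\geq\ell s-\binom{12}{2}\binom{20}{2}s^2\geq s^2\geq\lambda|P|.
\]

\medskip\noindent
\emph{Case 3: Every edge of $Z\sm G$ joins two small classes.} The large classes in a body $B$ must then be $A_i$ and $A_{i+1}$ for some $i$. If $D_p\subseteq B$, then $p$ lies in both $F_{i-1}\cup F_i$ and $F_i\cup F_{i+1}$, so $p\in F_i$ by (\ref{eq:faces}). Thus $j\leq 5$, and (\ref{eq:small}) shows that there are at most $120$ bodies.

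Two nonadjacent vertices of the dodecahedron lie on at most one common face. Hence each nonadjacent pair $p,p'$ with $D_p\cup D_{p'}\subseteq B$ gives $s^2$ edges of $Z\sm G$ which lie in no other body. A body with $j=2$ contributes one to $\nu(Z)$. For a body with $j\geq 3$, (\ref{eq:chords}) shows that the number of these edges exceeds its contribution to $\nu(Z)$ by at least
\[
\tfrac12\big((j-2)^2+1\big)s^2-\binom{(j-2)s+2}{2}\geq\tfrac12(s^2-9s-2).
\]
The body containing $T\cup P$ has $j\geq 3$. By (\ref{eq:gamma}),
\[
\gamma(P)\geq\tfrac12(s^2-9s-2)-120\geq\lambda s=\lambda|P|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flex}
$\cT$ has the Flexibility Property.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), $\gamma(W)=r\big(G\cup\bigcup_{v\in W}K(T+v)\big)-r(G)$. Hence $\gamma$ is nondecreasing and submodular, with $\gamma(\emptyset)=0$.

The set $V\sm T$ is the union of $28$ classes and $V\sm V_0$. One of these $29$ sets, say $P$, satisfies $|W\cap P|\geq|W|/29$. If $P=V\sm V_0$, then $\gamma(W\cap P)\geq d|W\cap P|$ by Lemma~\ref{lem:basic}(c). If $P$ is a class, then the value of $\gamma$ on a subset of $P$ depends only on its size, and submodularity makes this dependence concave. Lemma~\ref{lem:class} then gives $\gamma(W\cap P)\geq\lambda|W\cap P|$. In both cases $\gamma(W)\geq\lambda|W|/29=3f^2|W|$.
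\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that a unique maximal $K_{d+2}$-matroid on $K_n$ exists. Lemmas~\ref{lem:cover} and~\ref{lem:flex} give a family of $f=60$ sets with the Double Cover, Boundary and Flexibility Properties. Since $d\geq 3f^2$, this contradicts Theorem~\ref{thm:change}. \qed

\subsection{Proof of Corollary~\ref{cor:val}}

The function $\val_d$ is unit increasing and zero on $\emptyset$. If it were submodular, it would be the rank function of a matroid lying above every $K_{d+2}$-matroid. For each copy $C$ of $K_{d+2}$ we have $\val_d(C)\leq|C|-1$, and the proper subsets of $C$ would be independent because they are independent in $\cR_d$. This matroid would therefore be a unique maximal $K_{d+2}$-matroid, contrary to Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem~\ref{thm:bip}}

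A unique maximal $\cX_t$-matroid $N$ would satisfy $\cS_t\preceq N$ by Theorem~\ref{thm:dual}(c). The set $H$ of Lemma~\ref{lem:bip} would then be both dependent and independent in $N$. \qed

\section{Concluding Remarks}

\subsection{Small dimensions}

A unique maximal $K_{d+2}$-matroid exists when $d\leq 3$, see~\cite{CJT2,JTmax}. Our results leave the range $4\leq d<10^{11}$ open. The proof of Theorem~\ref{thm:main} modifies a hypothetical unique maximal matroid, so it also does not exhibit two distinct maximal matroids.

\begin{question}
What is the smallest $d$ for which, for some $n$, the $K_{d+2}$-matroids on $K_n$ have more than one maximal element?
\end{question}

\subsection{Abstract rigidity matroids}

We have not disproved Whiteley's conjecture, nor Graver's conjecture that there is a unique maximal abstract $d$-rigidity matroid. The matroid constructed in Section~\ref{sec:change} violates RRP, since $h(E)>\nu(E)$. However, Theorem~\ref{thm:main} and Corollary~\ref{cor:val} show that a proof of either conjecture for all $d$ must use RRP in an essential way, and cannot proceed by identifying the rank function with $\val_d$ as in dimension three. Equation (\ref{eq:count}) suggests a replacement for $\val_d$ which our results do not rule out.

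\begin{question}
Does every flat $Z$ of the generic $C_{d-1}^{d-2}$-cofactor matroid have nullity $\sum_{B\in\cB(Z)}\binom{|B|-d}{2}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{B} J.~Brakensiek, M.~Dhar, J.~Gao, S.~Gopi and M.~Larson, \emph{Rigidity matroids and linear algebraic matroids with applications to matrix completion and tensor codes}, arXiv:2405.00778.

\bibitem{BT} D.~Bulavka and M.~Tancer, \emph{Maximal matroids and counterexamples}, arXiv:2606.14663.

\bibitem{CJT1} K.~Clinch, B.~Jackson and S.~Tanigawa, \emph{Abstract 3-rigidity and bivariate $C_2^1$-splines I: Whiteley's maximality conjecture}, Discrete Anal. (2022), Paper No.~2.

\bibitem{CJT2} K.~Clinch, B.~Jackson and S.~Tanigawa, \emph{Abstract 3-rigidity and bivariate $C_2^1$-splines II: Combinatorial characterization}, Discrete Anal. (2022), Paper No.~3.

\bibitem{C} H.~Crapo, \emph{Erecting geometries}, Ann. New York Acad. Sci. \textbf{175} (1970), 89--92.

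\bibitem{E} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{G} J.~E.~Graver, \emph{Rigidity matroids}, SIAM J. Discrete Math. \textbf{4} (1991), 355--368.

\bibitem{GSS} J.~E.~Graver, B.~Servatius and H.~Servatius, \emph{Combinatorial Rigidity}, American Mathematical Society, 1993.

\bibitem{JTmax} B.~Jackson and S.~Tanigawa, \emph{Maximal matroids in weak order posets}, J. Combin. Theory Ser. B \textbf{165} (2024), 20--46.

\bibitem{JTtensor} B.~Jackson and S.~Tanigawa, \emph{Symmetric tensor matroids, dual rigidity matroids, and the maximality conjecture}, arXiv:2503.14780.

\bibitem{JT} B.~Jackson and S.~Tanigawa, \emph{Symmetric powers of matroids}, arXiv:2607.06228.

\bibitem{La} G.~Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. \textbf{4} (1970), 331--340.

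\bibitem{Lo} M.~Lorea, \emph{Hypergraphes et matro\"ides}, Cahiers Centre \'Etudes Rech. Op\'er. \textbf{17} (1975), 289--291.

\bibitem{N} V.-H.~Nguyen, \emph{On abstract rigidity matroids}, SIAM J. Discrete Math. \textbf{24} (2010), 363--369.

\bibitem{O} J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{T} M.~Tyomkyn, \emph{Generic tensor products are not maximal}, arXiv:2610.37616.

\bibitem{W} W.~Whiteley, \emph{Some matroids from discrete applied geometry}, in Matroid Theory (Seattle, WA, 1995), Contemp. Math. \textbf{197}, American Mathematical Society, 1996, 171--311.

\end{thebibliography}
\end{document}
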